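\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\e{\varepsilon}

\title{\bf List-coloring graphs on surfaces with distant precolored vertices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a graph is drawn without crossings on a surface of Euler genus $\e>0$ and that each vertex has a list of $H(\e)$ colors, where $H(\e)$ is the Heawood number. Dean and Hutchinson proved that any precoloring of vertices at pairwise distance at least 4 extends to a list-coloring of the graph. We give a short proof of their theorem. For $\e\ge2$ it is a degree count from Euler's formula, and for the projective plane it is one application of Thomassen's planar theorem. It uses neither the list version of Dirac's map-color theorem nor any analysis of the embeddings of complete graphs.
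\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{$k$-list} is a set of at least $k$ colors, and a \emph{list-coloring} is a proper coloring in which each vertex takes a color from its own list. For a set $P$ of vertices we write $dist(P)\ge d$ when every path joining two different vertices of $P$ has at least $d$ edges. Albertson~\cite{albertson98} showed that in a planar graph a precoloring of $P$ extends to a 5-coloring when $dist(P)\ge4$, and he asked whether some constant distance suffices for 5-lists. Dvo\v{r}\'{a}k, Lidick\'{y}, Mohar and Postle~\cite{dlmp} proved that it does.

On a surface $S_\e$ of Euler genus $\e>0$, the natural list-size is the Heawood number
\[H(\e)=\Big\lfloor\frac{7+\sqrt{24\e+1}}{2}\Big\rfloor.\]
(We refer to~\cite{mt} for the topology of embedded graphs.) One color fewer is usually enough. This is due to Dirac~\cite{dirac57} for ordinary coloring on most surfaces. For lists it is due to B\"{o}hme, Mohar and Stiebitz when $\e\ne3$ and to Kr\'{a}l' and \v{S}krekovski when $\e=3$.

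\begin{thm}[\cite{bohme99,kral06}]\label{thm:dirac}
For $\e>0$, a graph on $S_\e$ with no $K_{H(\e)}$ subgraph is colorable from any assignment of $(H(\e)-1)$-lists.
\end{thm}

Albertson and Hutchinson~\cite{ah02} showed for $\e\ne3$ that precolored vertices at distance at least 6 do not obstruct an $H(\e)$-coloring. Dean and Hutchinson strengthened this to the following theorem, which is our subject.

\begin{thm}[\cite{dh}]\label{thm:main}
Let $\e>0$, let $G$ be a graph on $S_\e$, and let $P\subseteq V(G)$ satisfy $dist(P)\ge4$. Any assignment of 1-lists to $P$ and of $H(\e)$-lists to $V(G)\setminus P$ admits a list-coloring. For no $\e>0$ can 4 be replaced by 3.
\end{thm}

The proof in~\cite{dh} is the only earlier one we know. It applies Thm.~\ref{thm:dirac} when $G$ has no $K_{H(\e)}$, and otherwise it colors that clique and works into its faces. This requires the extension theorem of~\cite{bohme99} for short precolored cycles, bounds on face sizes according to $H(\e)$ modulo 3, surgery on faces that are not 2-cells, and a double induction. (Postle and Thomas~\cite{pt} have since proved an extension theorem with 5-lists, but only for graphs with no short noncontractible cycle.)

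Our proof uses none of these tools, and in particular it does not use Thm.~\ref{thm:dirac}. For $\e\ge2$ we show by counting that a smallest counterexample has a 4-cycle that can be colored last; the case $\e=3$ needs no separate treatment. For $\e=1$ we color one noncontractible cycle greedily and finish with Thomassen's theorem.

The general methods are not new. Counting degrees in a minimal graph goes back to Heawood and Dirac. It is combined with the degree-list theorem of Borodin~\cite{borodin} and of Erd\H{o}s, Rubin and Taylor~\cite{ert} in earlier work on surfaces, such as~\cite{kral06,hutchinson13}. The plan of coloring a shortest noncontractible cycle of the projective plane and then applying Thomassen's theorem comes from~\cite{bohme99}; see~\cite{ahl} for related arguments with precolored vertices in the plane. Reserving colors for a vertex is a device from~\cite{thomassen94}. What we add is the use of the distance condition, both in the count and in the choice of the cycle.

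The last section poses two questions.

\section{Background results on Euler's formula\\ and list-coloring}

From here on $G$ and $P$ are as in Thm.~\ref{thm:main}, $h=H(\e)$, and $L(v)$ is the list of $v$. Note that $h=6$ when $\e=1$ and that $h\ge7$ when $\e\ge2$. Let $N(p)$ be the set of neighbors of $p$, and let $Z$ be the set of vertices that are neither in $P$ nor adjacent to a vertex of $P$. The first lemma just restates that no path with at most three edges joins two vertices of $P$.

\begin{lem}\label{lem:dist}
The set $P$ is independent, and no vertex has two neighbors in $P$. If $p\in P$ and $v\in N(p)$, then all neighbors of $v$ lie in $\{p\}\cup N(p)\cup Z$.
\end{lem}

\begin{lem}\label{lem:euler}
Every graph $F$ on $S_\e$ with at least three vertices satisfies
\[\sum_{v\in V(F)}(\deg_F(v)-6)\le(h+1)(h-6)-2.\]
In particular $K_{h+1}$ does not embed on $S_\e$.
\end{lem}

\begin{proof}
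Euler's formula gives $|E(F)|\le3|V(F)|+3\e-6$, so the sum is at most $6\e-12$. By the definition of $h$ we have $2h-5>\sqrt{24\e+1}$, which rearranges to $6\e-12<(h+1)(h-6)$. Both sides are even, so they differ by at least 2. For $K_{h+1}$ the sum would be $(h+1)(h-6)$.
\end{proof}

Next is the smallest case of the theorem of~\cite{borodin,ert}, with its usual proof.

\begin{lem}\label{lem:four}
Let $J$ be the 4-cycle $uawb$, with or without the chord $ab$. If each vertex $v$ has a $\deg_J(v)$-list, then $J$ has a list-coloring.
\end{lem}

\begin{proof}
We may assume that $|L(v)|=\deg_J(v)$ for each $v$. If $L(u)$ and $L(w)$ share a color, use it on both $u$ and $w$, and then color $a$ and $b$ greedily. Otherwise $|L(u)\cup L(w)|=4>|L(b)|$, so by symmetry we can give $u$ a color not in $L(b)$. Now color $a,w,b$ in this order. Each of $a$ and $w$ has an uncolored neighbor when its turn comes, and $b$ loses no color to $u$.
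\end{proof}

The only coloring result that we use without proof is Thomassen's theorem, in the following standard form. (The original allows two adjacent precolored vertices.)

\begin{thm}[\cite{thomassen94}]\label{thm:thomassen}
A plane graph has a list-coloring if one vertex on the outer face has a 1-list, the other vertices on that face have 3-lists, and all remaining vertices have 5-lists.
\end{thm}

\section{Results on the projective plane}

In this section $\e=1$ and $h=6$. If $G$ has no noncontractible cycle, then it is planar. In that case we color $P$, which leaves every other vertex a 5-list, and apply Thm.~\ref{thm:thomassen} to $G\setminus P$. So we assume that $G$ has a noncontractible cycle.

Give each vertex $v$ a \emph{weight} $\rho(v)$, equal to 0 on $P$, to 1 on the neighbors of $P$, and to 2 on $Z$. Let $k$ be the least length of a noncontractible cycle, and among the noncontractible $k$-cycles choose $C$ of least total weight. The cycle $C$ has no chord, for a chord would split it into two shorter cycles, one of them noncontractible.

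Cutting the projective plane along $C$ produces a closed disk $D$. Its boundary is a $2k$-cycle $B$ that runs twice around $C$, so each vertex of $C$ has two copies, opposite each other on $B$. For a vertex $v$ off $C$, each edge from $v$ to $C$ ends at a vertex of $B$, which we call a \emph{foot} of $v$.

\begin{lem}\label{lem:feet}
A vertex $v$ off $C$ has at most three neighbors on $C$. If it has three, then either
\begin{enumerate}
\item\label{f1} its feet are consecutive on $B$, and the middle one is a copy of a vertex $y$ with $\rho(y)\le\rho(v)$, or
\item\label{f2} $k=3$ and $\rho(y)\le\rho(v)$ for every vertex $y$ of $C$.
\end{enumerate}
Consequently a vertex of $P$ off $C$ has at most two neighbors on $C$.
\end{lem}

\begin{proof}
Two feet of $v$ are copies of different vertices, so they are joined by an arc of $B$ of some length $j<k$. Replace the corresponding path of $C$ with the two edges through $v$. The new cycle has length $k-j+2$, and it is homotopic to $C$ because $D$ is a disk. By the choice of $C$ we have $j\le2$, and when $j=2$ the replaced vertex $y$ has $\rho(y)\le\rho(v)$.

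Hence three feet divide $B$ into three arcs, each of length at most 2 or at least $2k-2$. If some arc has length at least $2k-2$, we have case~\ref{f1}. Otherwise $k=3$ and all three arcs have length 2. Their midpoints are then copies of the three vertices of $C$, and we have case~\ref{f2}. Four feet would require $k\ge4$ and every three of them to be consecutive on $B$, which is impossible. Finally, a vertex of $P$ has smaller weight than each of its neighbors, so neither case can apply to it.
\end{proof}

Call a vertex $v$ off $C$ \emph{tight} if it has three neighbors on $C$ and also a neighbor $p\in P$ off $C$. By Lemmas~\ref{lem:dist} and~\ref{lem:feet}, every other vertex off $C$ has at most three neighbors in $V(C)\cup P$.

\begin{lem}\label{lem:tight}
Let $v$ be tight, with neighbor $p\in P$.
\begin{enumerate}
\item\label{t1} The neighbors of $v$ on $C$ lie in $N(p)\cup Z$, and at least one lies in $Z$.
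\item\label{t2} The feet of $v$ are consecutive, and the middle one is a copy of a vertex $y\in N(p)$. We call $y$ the \emph{center} of $v$.
\item\label{t3} No other tight vertex has center $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Part~\ref{t1} follows from Lemma~\ref{lem:dist}, since $p$ is off $C$ and so has at most two neighbors on $C$. As $\rho(v)=1$ and $C$ has a vertex of weight 2, case~\ref{f2} of Lemma~\ref{lem:feet} is excluded. Case~\ref{f1} gives $\rho(y)\le1$, and so $y\in N(p)$. This proves part~\ref{t2}.

The triangle $pvy$ has total weight 2, while $C$ has total weight at least 4 by part~\ref{t1}. By the choice of $C$ the triangle is contractible. A path in $D$ between the two copies of $y$ forms a noncontractible closed curve on the surface, so the edges $py$ and $vy$ must end at the same copy of $y$. Thus $y$ determines $p$, the edge $py$ determines the middle foot of $v$, and this determines all three feet. But two vertices inside $D$ cannot have the same three feet: joining these feet to a new vertex outside $D$ would give a plane drawing of $K_{3,3}$. This proves part~\ref{t3}.
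\end{proof}

\begin{thm}\label{thm:projective}
If $\e=1$, then $G$ has a list-coloring.
\end{thm}

\begin{proof}
Write $C=x_1x_2\ldots x_k$, with $x_k\in Z$ if $C$ meets $Z$. By Lemma~\ref{lem:tight}, $x_k\in Z$ whenever there is a tight vertex, and $x_k$ is not a center.

Color $P$, and then color $x_1,\ldots,x_k$ in order, skipping those in $P$. At each step give $x_i$ a color not used on its colored neighbors, subject to one more rule. If $i\ge3$ and $x_{i-1}$ is the center of a tight vertex $v$, then $x_i\notin P$, and $v$ has just three colored neighbors so far. In this case we reserve three colors of $L(v)$ that appear on none of them, and we require $x_i$ to avoid these colors as well.

There is always a color for $x_i$. Since $C$ has no chord, the only possible colored neighbors of $x_i$ are $x_{i-1}$, one vertex of $P$, and $x_1$ when $i=k$. So if there is no tight vertex, at most three colors are excluded. If there is a tight vertex, then $x_k\in Z$, and every $x_i$ has at most two colored neighbors. By Lemma~\ref{lem:tight}.\ref{t3} at most three colors are reserved at each step, so at most five of the six colors of $x_i$ are excluded.

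Let $F=G\setminus(V(C)\cup P)$, and remove from the list of each vertex of $F$ the colors of its colored neighbors. The graph $F$ is drawn inside $D$, and its vertices with a neighbor on $C$ lie on its outer face. A vertex with no neighbor on $C$ loses at most one color and keeps a 5-list. A vertex that is not tight loses at most three colors and keeps a 3-list. A tight vertex whose center is one of $x_2,\ldots,x_{k-1}$ keeps its three reserved colors. There remains at most one vertex, a tight vertex with center $x_1$; it lies on the outer face and keeps a 2-list. By Thm.~\ref{thm:thomassen} the coloring extends to $F$.
\end{proof}

\section{All other surfaces}

The surface enters the next proof only through Lemma~\ref{lem:euler}.

\begin{thm}\label{thm:higher}
If $\e\ge2$, then $G$ has a list-coloring.
\end{thm}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices, let $Q=V(G)\setminus P$, and let $n=|Q|$. Deleting vertices does not shorten distances, so every proper induced subgraph of $G$ has a list-coloring. Hence $G$ has no isolated vertex, $Q$ is nonempty, and every vertex of $Q$ has degree at least $h$. Call a vertex of $Q$ \emph{low} if its degree is exactly $h$, and set
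\[s=\sum_{v\in Q}(\deg(v)-h).\]
At most $s$ vertices of $Q$ are not low.

It suffices to find two nonadjacent low vertices $u,w$ with two common low neighbors $a,b$. Indeed, let $J$ be the subgraph induced by these four vertices, and list-color $G\setminus V(J)$. Each $v\in V(J)$ has $h-\deg_J(v)$ colored neighbors and so keeps a $\deg_J(v)$-list. The coloring then extends to $G$ by Lemma~\ref{lem:four}, a contradiction.

We first note that $Q$ is not a clique. If it were, then at most one vertex $p\in P$ would have neighbors in $Q$, by Lemma~\ref{lem:dist}. Since degrees in $Q$ are at least $h$, either $n\ge h+1$, or $n=h$ and $p$ is adjacent to all of $Q$. Either way $G$ would contain $K_{h+1}$. So $Q$ has two nonadjacent vertices. Each has at least $h-1$ neighbors in $Q$, and therefore $n\ge h+1$.

Now apply Lemma~\ref{lem:euler} to the graph obtained from $G$ by deleting the vertices of $P$ of degree at most 2. A deleted vertex $p$ lowers the degree sum on $Q$ by $\deg(p)$, and a retained vertex $p$ contributes $\deg(p)-6\ge-3$. Thus
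\[(h-6)n+s-\sum_{p\in P}\min\{\deg(p),3\}\le(h+1)(h-6)-2.\]
Since $h\ge7$ and $n\ge h+1$, we have $(h-6)(n-h-1)\ge n-h-1$, and it follows that
\begin{equation}\label{eq:count}
n+s\le h-1+\sum_{p\in P}\min\{\deg(p),3\}.
\end{equation}

Case A. Suppose $|P|\le1$, so that $n+s\le h+2$. Let $u,w$ be nonadjacent vertices of $Q$. Each has degree at most $(n-2)+1\le h+1-s$. If either were not low, then $s\ge1$ and this degree would be at most $h$; so both are low. Each has at least $h-1$ neighbors among the other $n-2$ vertices of $Q$. Hence the number of their common low neighbors is at least
\[2(h-1)-(n-2)-s\ge h-2\ge2.\]

Case B. Suppose $|P|\ge2$. By Lemma~\ref{lem:dist} we have $n=|Z|+\sum_{p\in P}\deg(p)$, so~\eqref{eq:count} becomes
\begin{equation}\label{eq:Z}
|Z|+s+\sum_{p\in P}\max\{\deg(p)-3,0\}\le h-1.
\end{equation}
By the same lemma, a neighbor of $p\in P$ has at most $\deg(p)$ neighbors outside $Z$. It follows that $p$ has a low neighbor. For otherwise $\deg(p)\le s$, and each neighbor of $p$ would have degree at most $|Z|+s\le h-1$.

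Choose different $p,q\in P$ and low vertices $u\in N(p)$ and $w\in N(q)$. These are distinct and nonadjacent, and they have at least $h-\deg(p)$ and $h-\deg(q)$ neighbors in $Z$, respectively. By~\eqref{eq:Z}, $|Z|+s+\deg(p)+\deg(q)\le h+5$. Hence the number of common low neighbors of $u$ and $w$ is at least
\[(h-\deg(p))+(h-\deg(q))-|Z|-s\ge h-5\ge2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Thms.~\ref{thm:projective} and~\ref{thm:higher} give the list-coloring for every $\e>0$.

For the last assertion we recall the example of~\cite{dh}. By the Map Color Theorem~\cite{ringel}, $K_h$ embeds on every surface of Euler genus $\e$ other than the Klein bottle, and so on some $S_\e$ for each $\e>0$. Give its vertices the list $\{1,\ldots,h\}$, and join each of them to its own new vertex with list $\{1\}$. The new vertices are pairwise at distance 3. They leave only $h-1$ colors for $K_h$, so there is no list-coloring.
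\end{proof}

\section{Concluding Questions}

\begin{enumerate}
\item When $h=6$, the count in Section 4 gives no bound on $n$. Is there nevertheless a short proof of Thm.~\ref{thm:projective} that avoids Thomassen's theorem?
\item Does Thm.~\ref{thm:main} hold for correspondence coloring? Our proof does not apply as it stands, since in that setting Lemma~\ref{lem:four} fails for the chordless 4-cycle.
\end{enumerate}

\end{document}
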